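# The exact law of separating cycles in the Brownian plane, and sharp isoperimetric asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the length $L_1$ of the shortest cycle separating the unit ball of the Brownian plane from infinity satisfies $\mathbb P(L_1>u)=(1+u)e^{-u}$. Previously only tail bounds were known. The main step proves a conjecture of Bouttier, Guitter and Miermont: the systole of the infinite Brownian disk has a Rayleigh law. We then strengthen Riera's isoperimetric integral test to an asymptotic formula with an explicit constant. We also obtain a law of the iterated logarithm, and the limit law of the shortest separating cycle in the uniform infinite planar quadrangulation (UIPQ).

## 1. Introduction

Let $(\mathcal M,0,\Delta,|\cdot|)$ be the Brownian plane, normalised as in [R]. Let $B_r^\bullet$ be the hull of radius $r$, that is, the closed ball around $0$ with its bounded holes filled in. Write $V_r$ for its volume and $Z_r$ for its generalised perimeter. Let $(\mathcal F_r)$ be the completed right-continuous filtration generated by the hulls. All stopping times below take values in $(0,\infty)$.

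Let $\mathcal K$ be the set of closed Jordan domains whose interior contains $0$. For $A\in\mathcal K$, write $\Delta(\partial A)$ for the length of its boundary and $\rho(A)=\Delta(0,\partial A)$. For $r>0$ and nondecreasing $f:\mathbb R_+\to(0,\infty)$, set
$$L_r=\inf\{\Delta(\partial A):A\in\mathcal K,\ \rho(A)>r\},\qquad 
\mathcal I_f=\inf_{A\in\mathcal K}\frac{\Delta(\partial A)}{|A|^{1/4}}\,f\big(\big|\log|A|\big|\big).$$
Let $\mathbb D_z$ be the infinite-volume Brownian disk of perimeter $z$. Its *systole* $\operatorname{sys}(\mathbb D_z)$ is the infimum of the lengths of its noncontractible loops.

### Previous results

Riera [R, Theorems 1 and 2] proved the following.

* $c_1\varepsilon^2\le \mathbb P(L_1<\varepsilon)\le c_2\varepsilon^2$ for $\varepsilon\le1$, with unspecified constants.
* $\mathbb P(L_1>u)\le e^{-(c_3+o(1))u}$, where $c_3=\sup_{s>1}\frac1{2(s-1)}\log\frac{s^2}{2s-1}\approx0.149$.
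* Almost surely, $\mathcal I_f>0$ if $\sum f(m)^{-2}<\infty$, and $\mathcal I_f=0$ otherwise.

In the UIPQ, let $\mathsf L(n)$ be the least length of a cycle surrounding, and disjoint from, the ball of radius $n$. Le Gall and Lehéricy [LL, Theorem 1] proved that, for every $\delta<2$ and uniformly in $n$,
$$\mathbb P(\mathsf L(n)\le\varepsilon n)\le C_\delta\varepsilon^\delta,\qquad \mathbb P(\mathsf L(n)\ge un)\le Ce^{-cu}.\tag{1}$$

Bouttier, Guitter and Miermont [BGM1] found limit laws for minimal separating cycles in finite quadrangulations with two or three boundaries. They conjectured [BGM1, Remark 6.12] that $\operatorname{sys}(\mathbb D_z)$ has a Rayleigh law. To my knowledge this conjecture has remained open, and the bounds above are the best known.

### New results

**Theorem 1.** For all $u\ge0$, all $z>0$ and every stopping time $T$:

(a) $\mathbb P(\operatorname{sys}(\mathbb D_z)>u)=\exp(-u^2/(6z))$;

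(b) $\mathbb P(L_T>u\mid\mathcal F_T)=\exp(-u^2/(6Z_T))$;

(c) $\mathbb P(L_1>u)=(1+u)e^{-u}$.

In particular $\mathbb P(L_1<\varepsilon)\sim\varepsilon^2/2$, the exponential rate of the upper tail is $1$, and $\mathbb E L_r=2r$.

Let $\mathcal H$ be the set of functions $h:\mathbb R\to[0,\infty)$ that are nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Put
$$\mathcal E_h=\big\{\Delta(\partial A)\ge h(\log|A|)\,|A|^{1/4}\text{ for all }A\in\mathcal K\big\},\qquad \kappa=\frac1{3\sqrt{2\pi}}.$$

**Theorem 2.** (a) Uniformly over $h\in\mathcal H$, as $h(0)\to0$,
$$\mathbb P(\mathcal E_h)=\exp\Big(-\frac\kappa2\int_{\mathbb R}h^2\Big)+o(1).$$
The integral is allowed to be infinite.

(b) For each square-integrable $h\in\mathcal H$, we have $\varepsilon^{-2}\,\mathbb P(\mathcal E_{\varepsilon h}^c)\to\frac\kappa2\int_{\mathbb R}h^2$ as $\varepsilon\to0$.

For $h(t)=\varepsilon/f(|t|)$ we have $\mathcal E_h=\{\mathcal I_f\ge\varepsilon\}$. Letting $\varepsilon\to0$ in (a) recovers both halves of Riera's integral test. In the convergent case, (b) gives
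$$\mathbb P(\mathcal I_f<\varepsilon)\sim\frac{\varepsilon^2}{3\sqrt{2\pi}}\int_0^\infty\frac{dt}{f(t)^2}.$$
Taking for $h$ a multiple of $\mathbf 1_{[0,\log V]}$ gives a limit law for the isoperimetric constant:
$$\lim_{V\to\infty}\mathbb P\Big(\sqrt{\log V}\inf_{A\in\mathcal K,\ 1\le|A|\le V}\frac{\Delta(\partial A)}{|A|^{1/4}}\ge x\Big)=\exp\Big(-\frac{x^2}{6\sqrt{2\pi}}\Big).$$

**Theorem 3.** (a) Almost surely, $\limsup L_r/(r\log|\log r|)=1$, both as $r\to\infty$ and as $r\to0$.

(b) In the UIPQ, $\mathbb P(\mathsf L(n)>un)\to(1+u)e^{-u}$ for every $u\ge0$, and $\mathbb E\,\mathsf L(n)\sim2n$.

The enumeration we use is due to [BGM1, BGM2]. For Theorem 1, the new work is to localise the minimal cycle and to show that its length passes to the Gromov–Hausdorff limit. Theorem 2 then follows from a Poisson approximation across scales.

## 2. Results used from the literature

**(I1) Hulls** [CL1, CL2]. The space $\mathcal M$ is a proper geodesic space homeomorphic to the plane. Its law is invariant when distances are multiplied by $\lambda$, perimeters by $\lambda^2$ and volumes by $\lambda^4$. The process $Z$ is càdlàg. The variable $Z_r$ has density $C_0r^{-3}\sqrt z\,e^{-3z/(2r^2)}$, where $C_0=3^{3/2}/\sqrt{2\pi}$; hence $\mathbb E[1/Z_r]=3/r^2$. By [CL2, Theorem 1.4],
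$$\mathbb E[e^{-V_r/2}\mid Z_r=z]=\frac{r^3\cosh r}{\sinh^3r}\exp\Big(-z\Big(\frac32\coth^2r-1-\frac3{2r^2}\Big)\Big).\tag{2}$$

**(I2) Spatial Markov property** ([R, Theorem 4 and its proof, Corollaries 1 and 2], extending [LR]). Let $T$ be a stopping time. The intrinsic metric of $\mathcal M\setminus B_T^\bullet$ extends continuously to its closure. Given $\mathcal F_T$, this closure is a copy of $\mathbb D_{Z_T}$, in which the distance to the boundary is $\Delta(0,\cdot)-T$.

The process $Z$ is a time-homogeneous $(\mathcal F_r)$-Markov process, with transition kernel invariant under $(t,z)\mapsto(\lambda t,\lambda^2z)$. The stopping time $T_z=\inf\{r:Z_r\ge z\}$ satisfies $Z_{T_z}=z$. By [LR, Section 6], $\mathbb D_z$ is the space $\mathsf{IBD}_z$ of [BMR].

**(I3) Annuli.** Let $L_{r,s}$ be the infimum of $\Delta(\partial A)$ over $A\in\mathcal K$ with $\partial A\subset\operatorname{Int}(B_s^\bullet\setminus B_r^\bullet)$. It is $\mathcal F_s$-measurable. By [R, Proposition 5 and the proof of Lemma 11], there is $\alpha>0$ such that
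$$\mathbb P(L_{r,r+2}<1\mid Z_{r+4})\le e^{1-\alpha Z_{r+4}}\qquad(r\ge1),\tag{3}$$
$$\mathbb E[V_r\mid Z_s]=\frac{r^4}3-\frac{r^5}{5s}+\frac{r^5}{5s^3}Z_s\qquad(0<r\le s).\tag{4}$$

**(I4) Quadrangulations.** Let $Q_{n,p}$ be a uniform quadrangulation with $n$ inner faces and a rooted, not necessarily simple, boundary of length $2p$. It has $n+p+1$ vertices.

* For fixed $p$, it converges locally as $n\to\infty$ to a locally finite one-ended map [CM]. (Up to finite modifications, the limit is a mixture of UIPQs conditioned on events of positive probability.)
* For a fixed integer $M\ge1$, the variables $\operatorname{diam}(Q_{2Mp^2,p})/\sqrt p$ are tight [B].
* If $1\ll p\ll\sqrt n$, then $Q_{n,p}$, with distances divided by $\sqrt{2p/(3z)}$, converges in law to $\mathbb D_z$ in the local Gromov–Hausdorff topology. The space $\mathbb D_z$ is a proper geodesic space homeomorphic to the punctured closed disk [BMR].

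**(I5) Trumpets** ([BGM2, Sections 2.1–2.3] and [BGM1, Theorem 1.1]). A *trumpet* of type $(p,k)$, with $1\le k\le p$, is a planar quadrangulation with two boundary faces. One is rooted and has degree $2p$. The other, the *mouthpiece*, has degree $2k$, and its contour is the unique shortest closed path in its homotopy class.

Consider a quadrangulation with a rooted boundary of length $2p$ and an ordered pair of distinct marked vertices. Puncture the sphere in the external face and at both marked vertices. Let $2k$ be the minimal length of a closed path homotopic to the external face. Call the map *tight* if $k=p$.

Cutting along the outermost minimal path is a bijection onto pairs consisting of a trumpet of type $(p,k)$ and a tight doubly marked quadrangulation with rooted boundary of length $2k$. With weight $g$ per inner face, these two families have generating functions
$$\binom{2p}{p+k}\mathsf R^{p-k}\qquad\text{and}\qquad\frac{2k\,\mathsf R^{k-1}}{\sqrt{1-12g}},\qquad\text{where }\mathsf R=\frac2{1+\sqrt{1-12g}}.\tag{5}$$
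The second expression is $2k\,\mathsf R^k\,\partial_t\log\mathsf R$ at $t=1$, where $\mathsf R=t+3g\mathsf R^2$.

**Two planar facts.** Let $A\in\mathcal K$ with $\Delta(\partial A)<\varepsilon$. By the Jordan curve theorem, if $r<\rho(A)$ and $s\ge\rho(A)+\varepsilon$, then
$$B_r^\bullet\subset\operatorname{Int}A,\qquad A\subset B_s^\bullet,\qquad L_{r,s}<\varepsilon.\tag{6}$$

**(J)** The range of a loop $\gamma$ with nonzero winding number around $0$ contains $\partial A$ for some $A\in\mathcal K$, and $\Delta(\partial A)$ is at most the length of $\gamma$.

Indeed, the range is a locally connected continuum separating $0$ from $\infty$, so it contains a Jordan curve that separates them [K, §61]. The length of that curve equals its one-dimensional Hausdorff measure, which is at most the length of $\gamma$.

## 3. Convergence of shortest essential loops

This section is deterministic. Let $X_n$ be connected locally finite graphs with base points $o_n$. Their metrics $d_n$ are the graph distances multiplied by factors tending to $0$. Assume that $(X_n,d_n,o_n)$ converges in the local Gromov–Hausdorff sense to a proper geodesic space $(X,d,o)$.

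Let $w_n$ be an antisymmetric integer-valued function on the oriented edges of $X_n$, extended additively to walks. A closed walk $c$ is *essential* if $w_n(c)\ne0$.

Let $U$ be either $X$ or $X\setminus\{o\}$, and assume that $U$ is path-connected with $\pi_1(U)\cong\mathbb Z$. A compact interval $J\subset[0,\infty)$ is *admissible* if $U=X$ or $0\notin J$. For such $J$, define:

* $\ell_n(J)$, the least $d_n$-length of an essential closed walk along which $d_n(o_n,\cdot)\in J$;
* $\ell(J)$, the infimum of the lengths of loops, noncontractible in $U$, along which $d(o,\cdot)\in J$.

**Lemma 4.** Suppose that $\liminf\ell_n(J)>0$ for every admissible $J$, and that $\limsup\ell_n(J_0)<\infty$ for some admissible $J_0$. If $J'$ is an admissible neighbourhood of $J$ in $[0,\infty)$, then
$$\ell(J')\le\liminf\ell_n(J),\qquad\limsup\ell_n(J')\le\ell(J).$$

The argument is in the spirit of the $\delta$-covers of Sormani and Wei [SW].

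*Proof.* The hypotheses pass to subsequences. The convergence provides maps $\phi_n:X\to X_n$ with $\phi_n(o)=o_n$ and $d_n(\phi_nx,\phi_ny)\to d(x,y)$. They also have the following property: every sequence $y_n\in X_n$ at bounded distance from $o_n$ satisfies $d_n(y_n,\phi_nx)\to0$ along a subsequence, for some $x\in X$.

By the first hypothesis, each compact $C\subset U$ admits $\eta_C>0$ such that:

$(*)$ for each $x\in C$ and all large $n$, no closed walk through $\phi_nx$ of length at most $5\eta_C$ is essential.

*A homomorphism.* Let $\gamma$ be a loop in $C$. Subdivide it into arcs of diameter at most $\eta_C$, with endpoints $x_0,\dots,x_m=x_0$. Join successive points $\phi_nx_i$ by geodesics to get a closed walk $\gamma_n$. Let $G$ be the group of integer sequences modulo those that are eventually zero; it is torsion-free. Let $W(\gamma)\in G$ be the class of $(w_n(\gamma_n))_n$.

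By $(*)$, changing the geodesics or adding a subdivision point does not change $W(\gamma)$. So $W$ is well defined, and it is additive under concatenation.

It is also invariant under free homotopy in $U$. To see this, let $C$ be the range of a homotopy. Divide its domain into finitely many rectangles whose images have diameter at most $\eta_C$. Apply $(*)$ to the walk through the images of the four corners of each rectangle, and sum. Thus $W$ defines a homomorphism $\pi_1(U)\to G$.

*First inequality.* Pass to a subsequence along which $\ell_n(J)$ tends to its lower limit $\lambda$, which we may assume finite. Let $c_n$ be minimising walks and let $C=\{x:d(o,x)\in J'\}$. Cut $c_n$ into $m$ pieces of length $\lambda/m+o(1)$. Along a further subsequence, their endpoints are within $o(1)$ of points $\phi_nx_i$, where $d(o,x_i)\in J$ and $d(x_i,x_{i+1})\le\lambda/m$.

Let $\gamma$ be a geodesic polygon through the $x_i$. Its length is at most $\lambda$. If $m$ was chosen large enough, then $\gamma$ lies in $C$ and $\lambda/m\le\eta_C$. The walks $c_n$ and $\gamma_n$ differ by a sum of $m$ closed walks of length at most $2\lambda/m+o(1)$. By $(*)$, $w_n(\gamma_n)=w_n(c_n)\ne0$ for large $n$. So $W(\gamma)\neq0$ along this subsequence. Hence $\gamma$ is noncontractible and $\ell(J')\le\lambda$.

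*Second inequality.* Pass to a subsequence along which $\ell_n(J')$ tends to its upper limit. Applying the previous step to $J_0$, pass to a further subsequence along which $W\neq0$. A nonzero homomorphism from $\mathbb Z$ to a torsion-free group is injective.

Let $\gamma$ be any loop competing in the definition of $\ell(J)$. Then $W(\gamma)\ne0$, so $\gamma_n$ is essential for infinitely many $n$. For a fine enough subdivision, $d_n(o_n,\cdot)\in J'$ along $\gamma_n$ for large $n$. The length of $\gamma_n$ tends to $\sum_i d(x_i,x_{i+1})$, which is at most the length of $\gamma$. ∎

## 4. Proof of Theorem 1

### 4.1 Length and position of the discrete minimal cycle

Mark a uniform ordered pair $(x,y)$ of distinct vertices of $Q_{n,p}$. Let $\pi_{n,p}$ be the law of the resulting trumpet. For a trumpet $\mathfrak t$, let $2k$ be the length of its mouthpiece, $m$ its number of inner faces, and $D$ the distance from its root vertex to the mouthpiece.

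Note that $D$ is also the distance in $Q_{n,p}$ from the root to the cutting path. This is because a path from the root stays in the trumpet until it first meets the cutting path.

The product of the two series in (5) depends on $k$ only through the factor $2k\binom{2p}{p+k}$. A telescoping sum gives $\sum_{k>j}2k\binom{2p}{p+k}=(p-j)\binom{2p}{p+j}$. Hence, for every $n$,
$$\pi_{n,p}(k>j)=\frac{p-j}{p}\,\frac{\binom{2p}{p+j}}{\binom{2p}p}.\tag{7}$$
The right side tends to $e^{-a^2}$ when $p\to\infty$ and $j/\sqrt p\to a$.

**Lemma 5.** As $n\to\infty$, $\pi_{n,p}$ converges in total variation to a probability measure $\pi_p$. The laws of $D/\sqrt p$ under $\pi_p$, for $p\ge1$, are tight.

*Proof.* Put $b_k(j)=2^{-(2j+k-1)}\binom{2j+k-1}{j}$. By Stirling's formula, $b_k(j)\sim(\pi j)^{-1/2}$ for fixed $k$. Moreover $\sqrt j\,b_k(j)$ lies between two positive absolute constants when $1\le k^2\le j$. A standard identity for the Catalan series gives
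$$[g^j]\frac{\mathsf R^{k-1}}{\sqrt{1-12g}}=3^j\binom{2j+k-1}j=12^j\,2^{k-1}b_k(j).$$
By (I5), for $m\le n$ we therefore have
$$\pi_{n,p}(\mathfrak t)=\pi_p(\mathfrak t)\,\frac{b_k(n-m)}{b_p(n)},\qquad\text{where}\quad\pi_p(\mathfrak t):=\frac{2k\,2^{k-p}\,12^{-m}}{p\binom{2p}p}.\tag{8}$$
Taking $g=1/12$ in (5) shows that $\pi_p$ has mass one. The convergence follows from Scheffé's lemma.

Taking $g=s/12$ with $0<s<1$ shows that
$$\pi_p[s^m]\ge(1+\sqrt{1-s})^{-p}\ge1-p\sqrt{1-s}.$$
Let $M\ge1$ be an integer. The choice $s=e^{-1/(Mp^2)}$ gives $\pi_p(m>Mp^2)\le2M^{-1/2}$.

On $\{m\le Mp^2\}$, formula (8) gives $\pi_p\le C\pi_{2Mp^2,p}$, with $C$ an absolute constant. Therefore
$$\pi_p(D>a\sqrt p)\le2M^{-1/2}+C\,\mathbb P\big(\operatorname{diam}Q_{2Mp^2,p}>a\sqrt p\big).$$
By (I4), this is small uniformly in $p$ if we take first $M$ and then $a$ large. ∎

### 4.2 Proof of (a)

Let $\Omega_{n,p}$ be the event that $x$ and $y$ are joined by a path avoiding the ball of radius $p$ around the root.

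For fixed $p$, we have $\mathbb P(\Omega_{n,p})\to1$ as $n\to\infty$. Indeed, the local limit is one-ended. So we can choose $p<r_1<r_2$ such that, with probability close to one, all its vertices at distance $r_1$ are joined by paths staying at distances in $(p,r_2]$. This is a local event. Also, $x$ and $y$ lie beyond distance $r_1$ with probability tending to one.

Choose an increasing sequence $n(p)\ge p^3$ with $\mathbb P(\Omega_{n(p),p})\to1$ and $\|\pi_{n(p),p}-\pi_p\|_{TV}\to0$. Let $X_p$ be $Q_{n(p),p}$ with distances divided by $a_p=\sqrt{2p/(3z)}$. By (I4), $X_p\to\mathbb D_z$ in law. By (7), $2k/a_p$ converges in law to a variable $\lambda$ with $\mathbb P(\lambda>u)=e^{-u^2/(6z)}$.

Draw a curve from the puncture of the external face to $x$, transverse to the edges and avoiding the other vertices. Let $w_p$ count signed crossings of this curve. On $\Omega_{n(p),p}\cap\{D+2k\le p\}$, the following hold.

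* *Every essential closed walk in the ball of radius $p$ has at least $2k$ edges.* Such a walk contains an essential simple cycle. This cycle separates the external face from $x$, and hence also from $y$. It is therefore homotopic to the external face in the punctured sphere.
* *The cutting path is essential, has $2k$ edges, and lies in the ball of radius $D+2k$.* It is essential because it avoids $x$ and is homotopic to the external face.

By Lemma 5, the tuples $(X_p,\,2k/a_p,\,D/a_p,\,\mathbf 1_{\Omega_{n(p),p}})$ are tight. By Skorokhod's theorem, we may couple the marked maps so that these tuples converge almost surely along a subsequence.

Since $a_p=o(p)$, the two statements above show that $\ell_p([0,s])\to\lambda\in(0,\infty)$ for every sufficiently large $s$. Lemma 4 applies with $U=X=\mathbb D_z$. It gives $\ell([0,s+1])\le\lambda\le\ell([0,s])$ for all large $s$. Letting $s\to\infty$ yields $\operatorname{sys}(\mathbb D_z)=\lambda$. ∎

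### 4.3 Proof of (b) and (c)

Let $O=\mathcal M\setminus B_T^\bullet$, and give $\overline O$ the metric of (I2). By (a) and (I2), part (b) follows once we show that $L_T=\operatorname{sys}(\overline O)$.

The group $\pi_1(\overline O)$ is infinite cyclic, and $O$ contains a Jordan curve around $0$. So a loop in $\overline O$ is noncontractible exactly when its winding number around $0$ is nonzero. Paths in $O$ have the same length for the two metrics. By (6), this gives $\operatorname{sys}(\overline O)\le L_T$.

Conversely, take a noncontractible loop in $\overline O$ and subdivide it finely. Move the subdivision points slightly into $O$, and join successive points by almost shortest paths in $O$. The metric on $\overline O$ is the continuous extension of the intrinsic metric of $O$. So the new loop can be made uniformly close to the old one, with an arbitrarily small increase in length. It then has the same winding number, and (J) gives $L_T\le\operatorname{sys}(\overline O)$. This proves (b).

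Finally, $\frac32Z_1$ has the standard Gamma law with parameter $3/2$. Hence
$$\mathbb P(L_1>u)=\frac2{\sqrt\pi}\int_0^\infty\sqrt t\,e^{-t-u^2/(4t)}\,dt=(1+u)e^{-u}.$$
For the last equality, differentiate $\int_0^\infty t^{-1/2}e^{-at-u^2/(4t)}dt=\sqrt{\pi/a}\,e^{-u\sqrt a}$ at $a=1$. ∎

## 5. Proof of Theorem 2

The process $V$ is nondecreasing and right-continuous. For $v>0$, define the stopping time $S_v=\inf\{r:V_r\ge v\}$. Then $S_v\le r$ if and only if $V_r\ge v$.

By Theorem 1(b), for every stopping time $T$,
$$\varepsilon^{-2}\,\mathbb P(L_T<\varepsilon\mid\mathcal F_T)\ \uparrow\ \frac1{6Z_T}\qquad\text{as }\varepsilon\downarrow0.\tag{9}$$
Since $L$ is nondecreasing, it follows that $\mathbb E[1/Z_{T'}\mid\mathcal F_T]\le1/Z_T$ whenever $T\le T'$. Together with Fatou's lemma, this shows that $\mathbb E[1/Z_{T_n}]\uparrow\mathbb E[1/Z_T]$ whenever $T_n\downarrow T$.

### 5.1 The constant

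**Lemma 6.** For every $v>0$, $\ \mathbb E[1/(6Z_{S_v})]=\kappa/\sqrt v$.

*Proof.* By scaling, $\mathbb E[1/Z_{S_v}]=c/\sqrt v$ for some $c\in(0,\infty]$. Put $F_r=1-e^{-V_r/2}$, and let $t\to0$ along negative powers of $2$. The stopping times $t\lceil S_v/t\rceil$ decrease to $S_v$. Also, $t\lceil S_v/t\rceil=it$ exactly when $V_{(i-1)t}<v\le V_{it}$.

Integrate against $\frac12e^{-v/2}dv$. Monotone convergence and summation by parts give
$$c\sqrt{\frac\pi2}=\lim_{t\to0}\sum_{i\ge1}\mathbb E\Big[\frac{F_{it}-F_{(i-1)t}}{Z_{it}}\Big]=\lim_{t\to0}\sum_{i\ge1}\mathbb E\Big[F_{it}\Big(\frac1{Z_{it}}-\frac1{Z_{(i+1)t}}\Big)\Big].\tag{10}$$
There is no boundary term, because $F_0=0$ and $\mathbb E[1/Z_r]\to0$ as $r\to\infty$.

By (I2) and the supermartingale inequality above, there is a function $\chi\ge0$, independent of $r$ and $t$, such that
$$\mathbb E[1/Z_r-1/Z_{r+t}\mid\mathcal F_r]=t^{-2}\chi(Z_r/t^2).$$
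Let $\mu(dy)=C_0\sqrt y\,\chi(y)\,dy$. Taking expectations with $t=1$ gives
$$\frac3{r^2}-\frac3{(r+1)^2}=r^{-3}\int e^{-3y/(2r^2)}\mu(dy).$$
Letting $r\to\infty$ shows that $\mu$ has total mass $6$.

Set $\Psi(r,z)=r^{-3}e^{-3z/(2r^2)}\,\mathbb E[F_r\mid Z_r=z]$. The last sum in (10) equals
$$\int\mu(dy)\sum_{i\ge1}t\,\Psi(it,t^2y).$$
By (2), $\Psi$ is continuous on $(0,\infty)\times[0,\infty)$. By (4) with $s=r$ and the bound $F_r\le\min(1,V_r)$, we have $0\le\Psi(r,z)\le C\min(r,r^{-3})$. Dominated convergence now gives
$$c\sqrt{\frac\pi2}=6\int_0^\infty\Big(\frac1{r^3}-\frac{\cosh r}{\sinh^3r}\Big)dr=3\Big[\frac1{\sinh^2r}-\frac1{r^2}\Big]_0^\infty=1.$$
Thus $c/6=\kappa$. ∎

### 5.2 The volume enclosed by a short cycle

Let $\mathcal B(\varepsilon,\eta)$ be the event that some $A\in\mathcal K$ satisfies
$$\Delta(\partial A)<\varepsilon\qquad\text{and}\qquad V_{\rho(A)+\varepsilon}-V_{\rho(A)-}\ge\eta.$$

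**Lemma 7.** We have $\mathbb P(\mathcal B(\varepsilon,\eta))\le C(\varepsilon^4/\eta)^{3/5}$. In particular, this probability is $o(\varepsilon^2)$ for fixed $\eta$.

*Proof.* By scaling, take $\varepsilon=1$. Given such an $A$, let $j\ge0$ be the integer with $j<\rho(A)\le j+1$.

If $j=0$, then $V_2\ge\eta$. This has probability at most $C\eta^{-3/5}$.

If $j\ge1$, then $L_{j,j+2}<1$ by (6), and $V_{j+4}-V_j\ge\eta$. Write $Z=Z_{j+4}$. By (4), $\mathbb E[V_{j+4}-V_j\mid Z]\le Cj^3(1+Z)$. Combine (3), Markov's inequality and $\min(a,b)\le a^{2/5}b^{3/5}$. The probability that both events occur is then at most
$$C\,(j^3/\eta)^{3/5}\,\mathbb E\big[e^{-2\alpha Z/5}(1+Z)^{3/5}\big]\le C'\eta^{-3/5}j^{-6/5}.$$
Here we used that the density of $Z$ is at most $C_0j^{-3}\sqrt z$. Summing over $j$ finishes the proof. ∎

### 5.3 One range of volumes

For $0<a<b$, define
$$E(a,b,\varepsilon)=\{\exists A\in\mathcal K:\ a\le|A|<b,\ \Delta(\partial A)<\varepsilon\},$$
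$$H(a,b,\varepsilon)=\bigcup_{r<s\text{ rational}}\{S_a<r,\ s<S_b,\ L_{r,s}<\varepsilon\},$$
$$Y(a,b)=\tfrac16\,\mathbb E\big[1/Z_{S_a}-1/Z_{S_b}\mid\mathcal F_{S_a}\big].$$
We omit the arguments when they are clear. We have $H\in\mathcal F_{S_b}$ and $H\subset E\cap\{L_{S_a}<\varepsilon\}$. Also $Y\ge0$, and $\mathbb EY=\kappa(a^{-1/2}-b^{-1/2})$ by Lemma 6.

**Lemma 8.** For fixed $a<b$, as $\varepsilon\to0$,
$$\mathbb P(E\setminus H)+\mathbb E\big|\mathbb P(H\mid\mathcal F_{S_a})-\varepsilon^2Y\big|=o(\varepsilon^2).$$

*Proof.* Let $\Gamma=\{L_{S_a}<\varepsilon\le L_{S_b}\}$. By (9) and Lemma 6, $\varepsilon^{-2}\mathbb P(\Gamma\mid\mathcal F_{S_a})\to Y$ in $L^1$. Since $\mathbb P(H)\to0$ and $1/Z_{S_b}$ is integrable,
$$\mathbb P(H\setminus\Gamma)=\mathbb P(H,\ L_{S_b}<\varepsilon)\le\varepsilon^2\,\mathbb E\big[\mathbf 1_H/(6Z_{S_b})\big]=o(\varepsilon^2).$$
In particular, for all $a<b$,
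$$\limsup_{\varepsilon\to0}\varepsilon^{-2}\,\mathbb P(H(a,b,\varepsilon))\le\kappa(a^{-1/2}-b^{-1/2}).\tag{11}$$
It remains to show that $\mathbb P((E\cup\Gamma)\setminus H)=o(\varepsilon^2)$.

Let $N_v$ be the event that some $A$ with $\Delta(\partial A)<\varepsilon$ has $\rho(A)\le S_v\le\rho(A)+\varepsilon$. For such an $A$, we have $V_{\rho(A)-}\le v\le V_{\rho(A)+\varepsilon}$. Let $0<\eta<v$. Outside $\mathcal B(\varepsilon,\eta)$, it follows that $S_{v-\eta}<\rho(A)$ and $\rho(A)+\varepsilon<S_{v+\eta}$. By (6),
$$N_v\subset\mathcal B(\varepsilon,\eta)\cup H(v-\eta,v+\eta,\varepsilon).$$
Apply Lemma 7 and (11), and then let $\eta\to0$. This gives $\mathbb P(N_v)=o(\varepsilon^2)$.

On $E\cup\Gamma$ there is an $A$ with $\Delta(\partial A)<\varepsilon$, $S_a\le\rho(A)+\varepsilon$ and $\rho(A)\le S_b$. For $E$ this follows from (6), and for $\Gamma$ from the definition of $L$. Outside $N_a\cup N_b$ we must then have $S_a<\rho(A)$ and $\rho(A)+\varepsilon<S_b$, so $H$ occurs. ∎

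### 5.4 Combining the scales

Fix $\delta>0$. For $j\in\mathbb Z$, put $v_j=e^{j\delta}$ and
$$E_j(u)=E(v_j,v_{j+1},uv_j^{1/4}),\qquad H_j(u)=H(v_j,v_{j+1},uv_j^{1/4}),$$
$$Y_j=Y(v_j,v_{j+1})\sqrt{v_j},\qquad\mathcal G_j=\mathcal F_{S_{v_j}}.$$
Then $H_j(u)\in\mathcal G_{j+1}$. By scaling and Lemma 8, there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for all $j$ and all small $u$,
$$\mathbb P(E_j(u)\setminus H_j(u))+\mathbb E\big|\mathbb P(H_j(u)\mid\mathcal G_j)-u^2Y_j\big|\le u^2\omega(u).\tag{12}$$

The sequence $(Y_j)$ is obtained from $Y_0$ by iterating a scaling map. It is therefore stationary, with mean $\beta=\kappa(1-e^{-\delta/2})$.

It is also ergodic, because scaling is mixing. Recall from [R, Section 2.4] that $\mathcal M$ is built from a nine-dimensional Bessel process on a half-line, together with conditionally Poisson decorations along that half-line. Take two bounded functionals that depend only on the data over a compact subinterval of $(0,\infty)$; such functionals are dense in $L^2$. After a large rescaling of one of them, they are conditionally independent given the Bessel process. Mixing thus follows from the mixing of Brownian scaling.

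Call a nonnegative sequence $(u_j)_{j\in\mathbb Z}$ *unimodal* if its superlevel sets are intervals. Write $u_*=\sup_j u_j$ and $\Sigma=\sum_ju_j^2$.

**Lemma 9.** (a) Uniformly over unimodal sequences, as $u_*\to0$,
$$\mathbb P\Big(\bigcap_jE_j(u_j)^c\Big)=e^{-\beta\Sigma}+o(1).$$

(b) For a fixed sequence with $\Sigma<\infty$, we have $\varepsilon^{-2}\,\mathbb P\big(\bigcup_jE_j(\varepsilon u_j)\big)\to\beta\Sigma$ as $\varepsilon\to0$.

*Proof.* (a) We use Poisson approximation by conditional probabilities, in the manner of Freedman [F]. Fix $B>1$. We first work uniformly over finitely supported unimodal sequences with $\Sigma\le B$. By (12), we may replace $E_j(u_j)$ by $H_j=H_j(u_j)$. Put $p_j=\mathbb P(H_j\mid\mathcal G_j)$.

By the $L^1$ ergodic theorem, for every $\eta>0$ there is $C_\eta$ such that
$$\mathbb E\Big|\sum_{j\in I}(Y_j-\beta)\Big|\le\eta\,\#I+C_\eta$$
for all finite intervals $I$. Apply this to $I=\{j:u_j^2>t\}$ and integrate over $t\in(0,u_*^2)$. With (12), we get
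$$\mathbb E\Big|\sum_jp_j-\beta\Sigma\Big|\le B\omega(u_*)+\eta B+C_\eta u_*^2.$$
Also, for every $M$,
$$\mathbb E\max_jp_j\le B\omega(u_*)+Mu_*^2+B\,\mathbb E[Y_0\mathbf 1_{Y_0>M}].$$
Hence $\sum_jp_j-\beta\Sigma\to0$ and $\max_jp_j\to0$ in probability as $u_*\to0$.

Let $H_j'=H_j\cap\{p_j\le\frac12,\ \sum_{i\le j}p_i\le\beta B+1\}$ and $p_j'=\mathbb P(H_j'\mid\mathcal G_j)$. With probability tending to one, this truncation changes no indicator and no $p_j$. Successive conditioning gives
$$\mathbb E\Big[\prod_j\frac{1-\mathbf 1_{H_j'}}{1-p_j'}\Big]=1.$$
The product $\prod_j(1-p_j')^{-1}$ is bounded by $e^{2(\beta B+1)}$, and its difference from $e^{\beta\Sigma}$ tends to $0$ in probability. Therefore $\mathbb P(\bigcap_j H_j^c)=e^{-\beta\Sigma}+o(1)$.

The error is uniform in the support. So the estimate extends to infinitely supported sequences with $\Sigma\le B$.

If $\Sigma>B$ and $u_*\le1$, restrict the sequence to a finite interval on which the sum of squares lies in $[B-1,B]$. This shows that the probability and $e^{-\beta\Sigma}$ are both at most $e^{-\beta(B-1)}+o(1)$. Letting $B\to\infty$ proves (a).

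(b) The upper bound follows from (12) and the union bound. For $i<j$, (12) gives
$$\mathbb P\big(H_i(\varepsilon u_i)\cap H_j(\varepsilon u_j)\big)\le\varepsilon^2u_j^2\Big(\mathbb E\big[\mathbf 1_{H_i(\varepsilon u_i)}Y_j\big]+\omega(\varepsilon u_j)\Big)=o(\varepsilon^2).$$
Bonferroni's inequality, applied to arbitrary finite sets of indices, gives the lower bound. ∎

*Proof of Theorem 2.* For $h\in\mathcal H$, define the unimodal sequences
$$u_j^-=\inf_{[j\delta,(j+1)\delta]}h,\qquad u_j^+=e^{\delta/4}\sup_{[j\delta,(j+1)\delta]}h.$$
Every $A\in\mathcal K$ has $0<|A|<\infty$, so
$$\bigcup_jE_j(u_j^-)\ \subset\ \mathcal E_h^c\ \subset\ \bigcup_jE_j(u_j^+).$$
The monotonicity of $h$ on each half-line gives
$$\int h^2-2\delta h(0)^2\le\delta\sum_j(u_j^-)^2\le\delta\sum_j(u_j^+)^2\le e^{\delta/2}\Big(\int h^2+2\delta h(0)^2\Big).$$
Apply Lemma 9 with $\delta$ fixed, and then let $\delta\to0$. Since $\beta/\delta\to\kappa/2$, both parts of the theorem follow. For the uniformity in (a), note that $\sup_{x\in[0,\infty]}|e^{-ax}-e^{-\kappa x/2}|\to0$ as $a\to\kappa/2$. ∎

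## 6. Proof of Theorem 3

### (a) The law of the iterated logarithm

*Upper bound.* Let $q,\theta>1$. By Theorem 1(c), the probabilities $\mathbb P(L_{q^n}>\theta q^n\log|n|)$ are summable over $|n|\ge2$. Apply the Borel–Cantelli lemma and the monotonicity of $L$, and let $q,\theta\downarrow1$.

*Lower bound.* Fix $t,u>0$. By (I2), there is a function $\varphi$ such that $\mathbb P(L_{T+t}>u\mid\mathcal F_T)=\varphi(Z_T)$ for every stopping time $T$. Taking $T=T_z$ gives
$$\varphi(z)=\mathbb P(L_{T_z+t}>u)\ge\mathbb P(L_t>u)\ge e^{-u/t}.\tag{13}$$

Fix $\theta\in(0,1)$. Take $r_n=(n!)^3$ for the limit at infinity, and $r_n=(n!)^{-3}$ for the limit at zero. In both cases the intervals $[r_n/n,nr_n]$, $n\ge2$, are disjoint. Put $u_n=\theta r_n\log n$ and $G_n=\{L_{r_n,nr_n}>u_n\}\in\mathcal F_{nr_n}$.

By (13), $\mathbb P(G_n\mid\mathcal F_{r_n/n})\ge1/n$ for large $n$. Successive conditioning shows that, almost surely, infinitely many $G_n$ occur.

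Suppose that $G_n$ occurs and $L_{r_n}<u_n$. Then some separating cycle of length less than $u_n$ reaches distance $nr_n$, so $L_{nr_n/2}<u_n$. By Theorem 1(c), this has probability at most $2(\log n)^2/n^2$, which is summable. Hence $L_{r_n}\ge u_n$ infinitely often. Since $\log|\log r_n|\sim\log n$, letting $\theta\uparrow1$ finishes the proof. ∎

### (b) The UIPQ

Let $X_n$ be the UIPQ with distances divided by $n$. It converges in law to $\mathcal M$ [CL1]. Let $w_n$ count signed crossings of a curve from the root to infinity. For closed walks avoiding the root, this is the winding number.

The ball of radius $N$ in [LL] is the union of the faces incident to a vertex at distance at most $N-1$. It contains every vertex at distance at most $N$, and none at distance greater than $N+1$.

By (1) and Skorokhod's theorem, every subsequence has a further subsequence and a coupling in which, almost surely,
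$$X_n\to\mathcal M,\qquad\mathsf L(\lceil qn\rceil)/n\to\lambda_q\in(0,\infty)\quad\text{for all rational }q>0.$$
Moreover, (1) and monotonicity give $\lambda_q\uparrow\infty$ as $q\to\infty$.

We apply Lemma 4 with $U=\mathcal M\setminus\{0\}$. An essential closed walk avoiding the root contains a simple cycle surrounding the root. Hence
$$\liminf\ell_n(J)\ge\lambda_q\qquad\text{whenever }J\subset(q,\infty).\tag{14}$$
This verifies the first hypothesis of the lemma.

Now choose $q$ with $\lambda_q>\lambda_1$. For large $n$, a cycle realising $\mathsf L(n)$ must meet the ball of radius $\lceil qn\rceil$. Thus $\limsup\ell_n(J_0)\le\lambda_1$ for $J_0=[1,q+\lambda_1+1]$. This verifies the second hypothesis.

The first inequality of Lemma 4, together with (J), gives $L_r\le\lambda_1$ for every $r<1$. The second inequality, together with (14) for $q=1$, gives $\lambda_1\le L_1$. Since $L$ is nondecreasing and $\mathbb EL_r=2r$, we have $L_{1-}=L_1$ almost surely. Hence $\lambda_1=L_1$.

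This proves the convergence in law. The exponential bound in (1) gives the convergence of the means. ∎
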